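\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\proofend}{\hfill$\blacksquare$\vspace{0.3cm}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\call}{\mathcal{L}}

\title{Efficient Reconstruction of Words from Their Decks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\Large\bf Abstract}
\end{center}
The $k$-deck of a word records how often each word of length at most $k$
occurs in it as a subsequence. Angal, Ascoli, He, He, Post, Soe and
Zhukova asked whether a word can be computed efficiently from a deck that
is large enough to determine it. We answer this question affirmatively up
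to a polylogarithmic factor in $k$. If a word of length $n$ is determined
by its $k$-deck, then it can be computed from its $K$-deck, for any
$K\geq k\lceil\log_2(n+1)\rceil^2$, in time polynomial in the size of that
deck. No bound on the reconstruction threshold is used. We also give a
slower algorithm that works at the threshold itself, and show that over
unbounded alphabets one cannot take $K=k$ unless ${\rm NP}={\rm RP}$.

\section{Introduction}

The reconstruction of a word from its subsequences goes back to
Kalashnik~\cite{Ka} and to Manvel, Meyerowitz, Schwenk, Smith and
Stockmeyer~\cite{MMS}. Let $r(n)$ be the least $k$ such that every binary
word of length $n$ is determined by its $k$-deck. Krasikov and
Roditty~\cite{KR} proved that $r(n)=O(\sqrt n)$, and the constant was
improved in~\cite{FK}. Dud\'{\i}k and Schulman~\cite{DS} proved that
$r(n)\geq\exp(c\sqrt{\log n})$ for some $c>0$.

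Angal et al.~\cite[Section 5]{AAH} ask whether there is an efficient
algorithm that takes the $k$-deck of a word, with $k$ large enough to
determine the word, and outputs the word. Since the deck is a list of about
$2^k$ integers, we take efficient to mean polynomial in $2^k+n$. When $k$
is a sufficiently large multiple of $\sqrt n$, the proof in~\cite{KR}
provides an algorithm. It uses a polynomial whose value at one position
outweighs its values at all later positions, so the letters can be read
off in order. This gives nothing in the range below $\sqrt n$, where the
threshold may well lie, or for individual words that are determined by much
smaller decks. In that range one can try all $2^n$ words, or one can search
the trellis of all possible decks, which was used for enumeration
in~\cite{CKR}. The known bounds for the size of this trellis have an
exponent of $n$ that is exponential in $k$~\cite{CKR,NP}, so they are
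doubly exponential in $k$.

In this paper we show that almost all of the trellis can be discarded. Put
$\lambda=\lceil\log_2(n+1)\rceil$. From the $K$-deck of a word of length
$n$ we compute, in time polynomial in the size of the deck, a word with the
same $\lfloor K/\lambda^2\rfloor$-deck (Theorem~\ref{thm:main}). So a word
is recovered efficiently as soon as the deck is larger by the factor
$\lambda^2$ than one that determines it. This applies to every word when
$K\geq\lambda^2r(n)=r(n)^{1+o(1)}$, whatever the true order of $r(n)$ may
be.

We do not remove the factor $\lambda^2$. For $K=r(n)$ our running time is
$\exp(K^{O(\log\log K)})$ (Theorem~\ref{thm:threshold}), and whether
polynomial time is possible there remains open. Theorem~\ref{thm:main} is
uniform in the alphabet and needs only that the given word be determined.
In that generality some factor is necessary unless ${\rm NP}={\rm RP}$
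(Theorem~\ref{thm:hard}).

The method has two steps. Subword counts are nested sums, and so their
products are linear combinations of subword counts. It follows that a deck
reveals the low degree polynomial equations satisfied by the smaller decks
of the prefixes of the word. Then a leading term argument shows that these
equations have only $n^{O(k\log n)}$ integer solutions in the relevant
range, although they involve about $2^k$ unknowns. Reading off equations
from the kernel of a moment matrix is a standard device in real algebraic
geometry~\cite{LLR}. The solution set is a finite degree Zariski closure in
the sense of Nie and Wang~\cite{NW}. Our count of its points follows the
proof of the Sauer--Shelah lemma by standard monomials~\cite{ARS}.

Section~\ref{sec:back} collects the facts about decks that we need. In
Section~\ref{sec:closure} we find the equations and count their solutions.
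Section~\ref{sec:rec} contains the algorithms and the hardness result.

\section{Decks}
\label{sec:back}

Throughout, $\Sigma$ is an alphabet with $q\geq2$ letters, $\varepsilon$ is
the empty word, and $\log$ is taken to base $2$. Running times count bit
operations. Implied constants are absolute unless stated otherwise.

\subsection{Subword counts}

For words $x$ and $w$, let $\binom{x}{w}$ be the number of occurrences of
$w$ as a subsequence of $x$, with $\binom{x}{\varepsilon}=1$. We extend
this linearly in $w$. For $k\geq1$, the {\bf $k$-deck} of $x$ is the vector
\[ D_k(x)=\left(\binom{x}{w}\right)_{1\leq|w|\leq k}. \]
It has between $q^k$ and $2q^k$ entries, and it determines the length
$|x|$. The deck is often defined by the entries with $|w|=k$ alone. For
$k\leq|x|$ the two versions are converted into each other in polynomial
time, by the identity
\[ (|x|-|v|)\binom{x}{v}=\sum_{|w|=|v|+1}\binom{w}{v}\binom{x}{w}. \]
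We write $x\sim_k x'$ if $D_k(x)=D_k(x')$. We say that $x$ is
{\bf determined by its $k$-deck} if $x\sim_kx'$ implies $x=x'$.

Appending a letter $a$ changes the deck by an affine map. Namely
$D_k(xa)=T_a(D_k(x))$, where
\begin{equation}
T_a(y)_w=\begin{cases} y_w+y_{w'}, & w=w'a,\\ y_w, & \text{otherwise,}
\end{cases}
\label{eq:step}
\end{equation}
with the convention $y_\varepsilon=1$. Equivalently, in the free
associative ring on $\Sigma$ modulo the words of length greater than $k$,
\[ M(x):=(1+x_1)\cdots(1+x_{|x|})=\sum_{|w|\leq k}\binom{x}{w}\,w. \]
Each $M(x)$ is invertible in this ring. Therefore
\begin{equation}
x\sim_kx' \text{ and } xz\sim_kx'z'\quad\Longrightarrow\quad z\sim_kz'.
\label{eq:cancel}
\end{equation}

\subsection{The product formula}

Write $x^{(i)}$ for the prefix of $x$ of length $i$. Sorting the
occurrences of $wa$ by their last position gives
\begin{equation}
\binom{x}{wa}=\sum_{i:\ x_i=a}\binom{x^{(i-1)}}{w}.
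\label{eq:sum}
\end{equation}
So subword counts are iterated partial sums of sequences, as in Rota's
construction of Baxter algebras~\cite{Ro}. Their multiplication is given by
the infiltration product of Chen, Fox and Lyndon~\cite{CFL}, which is an
instance of the mixable shuffle product of Guo and Keigher~\cite{GK}. It is
the bilinear product defined by
$v\uparrow\varepsilon=\varepsilon\uparrow v=v$ and
\begin{equation}
va\uparrow wb=(v\uparrow wb)a+(va\uparrow w)b+\delta_{a,b}\,(v\uparrow w)a,
\qquad a,b\in\Sigma.
\label{eq:inf}
\end{equation}

\begin{prop}
\label{prop:prod}
{\rm \cite{CFL}} For all words $x$, $v$ and $w$,
\[ \binom{x}{v}\binom{x}{w}=\binom{x}{v\uparrow w}. \]
The words in $v\uparrow w$ have length at most $|v|+|w|$, and their
coefficients are nonnegative integers with sum at most $3^{|v|+|w|}$.
\end{prop}

\proof
We use induction on $|v|+|w|$. The case of an empty factor is clear. Given
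an occurrence of $va$ and an occurrence of $wb$, the first ends after the
second, before it, or at the same position. By~(\ref{eq:sum}) and the
induction hypothesis, these three kinds of pairs are counted by the three
terms of~(\ref{eq:inf}). The last sentence also follows
from~(\ref{eq:inf}).
\proofend

\subsection{The threshold}

Let $\ell(k)$ be the least length of two distinct words over $\Sigma$ with
the same $k$-deck. Thus $\ell(1)=2$ and $\ell$ is nondecreasing. Let $r(n)$
be the least $k\geq1$ such that all words of length $n$ over $\Sigma$ are
determined by their $k$-decks. Appending the same letters to two words
preserves $\sim_k$, so $k\geq r(n)$ if and only if $n<\ell(k)$.

The next lemma is a crude form of the recursion of Dud\'{\i}k and
Schulman~\cite{DS}. It is used only in Theorem~\ref{thm:threshold}.

\begin{lemma}
\label{lem:double}
For $1\leq k\leq K$ we have
$\ell(K)\leq(2K)^{3\lceil\log(K/k)\rceil}\,\ell(k)$.
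\end{lemma}

\proof
It is enough to prove $\ell(2k)\leq(2k)^3\ell(k)$ for all $k$, and to apply
this $\lceil\log(K/k)\rceil$ times.

Let $U\sim_kV$ be distinct words of length $\ell(k)$, and compute modulo
the words of length greater than $2k$. Write $M(V)=1+E$ and
$M(U)=M(V)+\Delta$. All words in $\Delta$ have length at least $k+1$, so a
product with two factors $\Delta$ vanishes. Put $L=8k^3$. For
$\xi\in\{0,1\}^L$, let $W_\xi$ be the product of $L$ blocks whose $i$-th
block is $U$ if $\xi_i=1$ and $V$ otherwise. Then
\[ M(W_\xi)=M(V)^L+\sum_{i=1}^L\xi_i\sum_{\alpha+\beta<k}
 \binom{i-1}{\alpha}\binom{L-i}{\beta}E^\alpha\Delta E^\beta. \]
The inner sum is a polynomial in $i$ of degree less than $k$. Hence
$D_{2k}(W_\xi)$ depends only on the $k$ integers $\sum_i\xi_i\,i^j$,
$0\leq j<k$, each of which lies in $[0,L^k]$. These have at most
$(L+1)^{k^2}$ joint values, and $(L+1)^{k^2}<2^L$ because
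$8k^3+1<2^{8k}$. So two of the $2^L$ distinct words $W_\xi$ have the same
$2k$-deck.
\proofend

\section{The closure of the set of prefixes}
\label{sec:closure}

Fix positive integers $k$ and $s$ and a word $u$ of length $n\geq2$. Let
$\calp_s$ be the space of polynomials over $\QQ$ of degree at most $s$ in
the variables $y_w$, $1\leq|w|\leq k$. Its dimension is $q^{O(sk)}$. Put
\[ p_i=D_k(u^{(i)}),\qquad 0\leq i\leq n, \]
and
\[ I(u)=\{F\in\calp_s\mid F(p_i)=0 \text{ for } 0\leq i\leq n\}. \]
The {\bf closure} $Y(u)$ is the set of integer vectors $y=(y_w)$ with
$0\leq y_w\leq n^k$ at which every element of $I(u)$ vanishes. It contains
all the points $p_i$.

\subsection{Equations}

\begin{lemma}
\label{lem:moment}
For every monomial $F$ of degree at most $2s$, the integer
$\sum_{i=0}^nF(p_i)$ depends only on $D_{2sk+1}(u)$. All these integers can
be computed from that deck in time $q^{O(sk)}(\log n)^{O(1)}$.
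\end{lemma}

\proof
Let $F=y_{w_1}\cdots y_{w_d}$ with $d\leq2s$, and expand
\[ (\cdots(w_1\uparrow w_2)\uparrow\cdots)\uparrow w_d=\sum_zc_z\,z, \]
the empty product being $\varepsilon$. By Proposition~\ref{prop:prod}, only
words with $|z|\leq2sk$ occur, and $F(D_k(x))=\sum_zc_z\binom{x}{z}$ for
every word $x$. Summing~(\ref{eq:sum}) over all letters $a$ gives
\[ \sum_{i=0}^n\binom{u^{(i)}}{z}
 =\binom{u}{z}+\sum_{a\in\Sigma}\binom{u}{za}. \]
Therefore
\[ \sum_{i=0}^nF(p_i)
 =\sum_zc_z\left(\binom{u}{z}+\sum_{a\in\Sigma}\binom{u}{za}\right), \]
and the right hand side involves only $D_{2sk+1}(u)$.

Using~(\ref{eq:inf}), we tabulate $v\uparrow w$ for all pairs with
$|v|+|w|\leq2sk$. There are $q^{O(sk)}$ pairs, $q^{O(sk)}$ words $z$ and
$q^{O(sk)}$ monomials $F$. The coefficients $c_z$ have $O(s^2k)$ bits, and
the entries of the deck have $O(sk\log n)$ bits. This gives the time bound.
\proofend

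\begin{prop}
\label{prop:eq}
Let $K\geq2sk+1$.
\begin{enumerate}
\item A basis of $I(u)$ can be computed from $D_K(u)$ in time
$q^{O(sk)}(\log n)^{O(1)}$.
\item If $v\sim_Ku$, then $D_k(x)\in Y(u)$ for every prefix $x$ of $v$.
\end{enumerate}
\end{prop}

\proof
1. Consider the symmetric bilinear form
\[ \langle F,G\rangle=\sum_{i=0}^nF(p_i)G(p_i) \]
on $\calp_s$. Every element of $I(u)$ lies in its kernel. Conversely, if
$F$ is in the kernel, then $\sum_iF(p_i)^2=0$, and so $F\in I(u)$.
Lemma~\ref{lem:moment} gives the matrix of the form in the monomial basis,
and Gaussian elimination gives its kernel.

\noindent
2. By Lemma~\ref{lem:moment}, the words $u$ and $v$ have the same form.
Hence $I(v)=I(u)$. They also have the same length, so $Y(v)=Y(u)$.
\proofend

\subsection{The number of solutions}

The important feature of the following bound is that it does not depend on
the number of variables.

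\begin{lemma}
\label{lem:count}
Let $B\geq1$ and let $Y$ be a nonempty subset of $\{0,1,\ldots,B\}^m$.
Suppose that the functions on $Y$ given by polynomials of degree at most
$s$ span a space of dimension at most $N$. Then
\[ |Y|\leq\bigl(1+(N-1)B\bigr)^{e},\qquad e=\lfloor sN^{1/s}\rfloor. \]
\end{lemma}

\proof
Order the monomials by degree and then lexicographically. Call a monomial
{\bf standard} if, as a function on $Y$, it is not a linear combination of
smaller monomials. Every function on $Y$ is a polynomial, so the standard
monomials form a basis of the functions on $Y$. In particular there are
exactly $|Y|$ of them. They have three further properties.
\begin{itemize}
\item A divisor of a standard monomial is standard, since a relation can be
multiplied by any monomial.
\item No exponent in a standard monomial exceeds $B$, since
$\prod_{j=0}^B(y-j)$ vanishes on $Y$ for each variable $y$.
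\item At most $N$ standard monomials have degree at most $s$, since they
are linearly independent on $Y$.
\end{itemize}
The monomial $1$ is standard. So at most $N-1$ variables are standard, and
by the first property no other variable occurs in a standard monomial.

Suppose that a standard monomial involves exactly $t$ variables, with
$t\geq s$. It has $\binom{t}{s}$ squarefree divisors of degree $s$, all of
them standard. Hence $(t/s)^s\leq\binom{t}{s}\leq N$, and so $t\leq e$. The
inequality $t\leq e$ also holds if $t<s$. Choosing first the variables and
then their exponents, we get
\[ |Y|\leq\sum_{t=0}^e\binom{N-1}{t}B^t\leq\bigl(1+(N-1)B\bigr)^e. \]
\proofend

\begin{theorem}
\label{thm:size}
We have $|Y(u)|\leq n^{3ks(n+1)^{1/s}}$. In particular, if
$s=\lambda=\lceil\log(n+1)\rceil$, then $|Y(u)|\leq n^{6k\lambda}$.
\end{theorem}

\proof
Evaluation at $p_0,\ldots,p_n$ embeds $\calp_s/I(u)$ in $\QQ^{n+1}$. Since
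$I(u)$ vanishes on $Y(u)$, the restriction of $\calp_s$ to $Y(u)$ is a
quotient of $\calp_s/I(u)$. So Lemma~\ref{lem:count} applies with $N=n+1$
and $B=n^k$. It remains to note that $1+n^{k+1}\leq n^{3k}$ and
$(n+1)^{1/\lambda}\leq2$.
\proofend

\section{Reconstruction}
\label{sec:rec}

We keep the notation of Section~\ref{sec:closure}. Define sets
$S_0,\ldots,S_n$ by $S_0=\{D_k(\varepsilon)\}=\{0\}$ and
\[ S_{i+1}=\{T_a(y)\mid y\in S_i,\ a\in\Sigma\}\cap Y(u). \]
Draw an edge labelled $a$ from $y\in S_i$ to $T_a(y)$ whenever
$T_a(y)\in S_{i+1}$. We call this directed graph the {\bf pruned trellis}.
Let $\call$ be the set of words spelled by its paths from $0\in S_0$ to
$D_k(u)\in S_n$.

\begin{prop}
\label{prop:trellis}
Let $K\geq2sk+1$. The pruned trellis has at most $|Y(u)|$ vertices, and it
can be computed from $D_K(u)$ in time polynomial in $q^{sk}$ and $|Y(u)|$.
Moreover
\[ \{v\mid v\sim_Ku\}\subseteq\call\subseteq\{v\mid v\sim_ku\}. \]
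\end{prop}

\proof
By~(\ref{eq:step}), a path from $0$ that spells $x$ ends at $D_k(x)$. This
proves the second inclusion. It also shows that the sets $S_i$ are disjoint
subsets of $Y(u)$, because a deck determines the length. The first
inclusion follows from the second part of Proposition~\ref{prop:eq}.

We compute a basis of $I(u)$ by the first part of
Proposition~\ref{prop:eq}, and then construct the sets $S_i$ in order. Each
vertex has $q$ candidate successors. Each candidate is the deck of a word
of length at most $n$, so its entries lie in $[0,n^k]$, and it belongs to
$Y(u)$ exactly when the basis vanishes on it. All integers involved have a
number of bits polynomial in $q^{sk}$ and $\log n$. Since $|Y(u)|\geq n+1$,
the time bound follows.
\proofend

We first treat decks that are larger than necessary, in
Section~\ref{ss:above}, and then decks that are only just large enough, in
Section~\ref{ss:at}.

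\subsection{Case 1: the deck is larger than necessary}
\label{ss:above}

\begin{theorem}
\label{thm:main}
Let $u$ be a word of length $n\geq4$ over an alphabet of size $q$, and put
$\lambda=\lceil\log(n+1)\rceil$. Let $K\geq\lambda^2$ and
$k=\lfloor K/\lambda^2\rfloor$. There is a deterministic algorithm that,
given $D_K(u)$, runs in time $q^{O(K)}$ and outputs a word $v$ with
$v\sim_ku$. In particular the output is $u$ in each of the following cases.
\begin{enumerate}
\item The word $u$ is determined by its $k$-deck.
\item $K\geq\lambda^2r(n)$.
\end{enumerate}
\end{theorem}

\proof
Take $s=\lambda$. Since $\lambda\geq3$, we have
$K\geq k\lambda^2\geq2sk+1$. Also $q^{sk}\leq q^K$, and
Theorem~\ref{thm:size} gives
\[ |Y(u)|\leq n^{6k\lambda}\leq2^{6k\lambda^2}\leq q^{6K}. \]
By Proposition~\ref{prop:trellis}, the pruned trellis can be computed in
time $q^{O(K)}$. It contains a path from $0$ to $D_k(u)$, because
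$u\in\call$. We find such a path by breadth first search and output the
word $v$ that it spells. Then $v\in\call$, so $v\sim_ku$. In the second
case $k\geq r(n)$, so the first case applies.
\proofend

The same trellis handles words that are determined only among a restricted
class, or only up to a short list.

\begin{coro}
\label{co:class}
Let $u$, $K$ and $k$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Suppose that we are also given a finite automaton with $N$ states
that accepts $u$ and accepts no other word with the same $k$-deck. Then $u$
can be computed from $D_K(u)$ in time polynomial in $N$ and $q^K$.
\item If exactly $c$ words have the same $k$-deck as $u$, then all words
with the same $K$-deck as $u$ can be listed in time $c\,q^{O(K)}$.
\end{enumerate}
\end{coro}

\proof
1. Search the product of the automaton with the pruned trellis.

\noindent
2. Delete the vertices from which $D_k(u)$ cannot be reached. A depth first
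search then lists $\call$, which has at most $c$ elements, without meeting
a dead end. Compute the $K$-deck of each element by~(\ref{eq:step}) and
compare it with the input.
\proofend

\noindent{\bf Remark: }
A smaller gap between $k$ and $K$ can be traded for time. With $s=\lambda$,
it is enough that $K\geq2\lambda k+1$, and the running time is
$(qn)^{O(k\lambda)}$. This is quasi-polynomial in the size of the deck. If
$s$ and $q$ are fixed, it is enough that $K\geq2sk+1$, and the running time
is $\exp(O(kn^{1/s}\log n))$. Both bounds follow from
Theorem~\ref{thm:size} and Proposition~\ref{prop:trellis}.

\vspace{.3cm}
\noindent{\bf Example: }
Let $u=(ab)^m$, $k=1$ and $s=2$. The polynomial $(y_a-y_b)(y_a-y_b-1)$ lies
in $I(u)$. So every vertex of the pruned trellis has at most one successor,
and $\call=\{u\}$. Here the algorithm recovers $u$ from its $5$-deck,
although $\binom{2m}{m}$ words share the $1$-deck of $u$.

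\subsection{Case 2: the deck is only just large enough}
\label{ss:at}

Now we assume only that the given deck determines the word. The result
depends on whether this is assumed for all words of the same length or for
the given word alone.

\subsubsection{All words are determined}

\begin{theorem}
\label{thm:threshold}
Fix the alphabet. If $K\geq r(n)$, then every word $u$ of length $n$ can be
computed from $D_K(u)$ in time $\exp(K^{O(\log\log K)})$, as $K\to\infty$.
\end{theorem}

\proof
We have $n<\ell(K)$. Lemma~\ref{lem:double} with $k=1$ shows that
$\lambda=O(\log^2K)$. So we may assume that $K\geq2\lambda+1$. Put
\[ s=\lambda,\qquad k=\left\lfloor\frac{K-1}{2\lambda}\right\rfloor\geq1. \]
Then $K\geq2sk+1$ and $K/k\leq8\lambda$. By Theorem~\ref{thm:size} we have
$|Y(u)|\leq\exp(O(K\lambda))$, and by Lemma~\ref{lem:double} we have
\[ \frac{n}{\ell(k)}\leq(2K)^{3\lceil\log(8\lambda)\rceil}
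 =K^{O(\log\log K)}. \]

Choose $0=i_0<i_1<\cdots<i_R=n$ with $i_{j+1}-i_j<\ell(k)$ for all $j$.
Since $\ell(k)\geq2$, this can be done with $R\leq\lceil2n/\ell(k)\rceil$.
Suppose that the paths of two words in $\call$ pass through the same
vertices of $S_{i_0},\ldots,S_{i_R}$. By~(\ref{eq:cancel}), their factors
between positions $i_j$ and $i_{j+1}$ have the same $k$-deck. These factors
are shorter than $\ell(k)$, so they are equal. Thus the two words are
equal, and
\[ |\call|\leq|Y(u)|^R\leq\exp(K^{O(\log\log K)}). \]
We compute the pruned trellis and list $\call$ as in
Corollary~\ref{co:class}. Exactly one word in the list has the given
$K$-deck, and it is $u$.
\proofend

\subsubsection{Only the given word is determined}

The algorithm of Theorem~\ref{thm:main} is polynomial in the size of the
deck even when the alphabet is part of the input. We show that in this
setting its first case fails for $K=k$.

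\begin{theorem}
\label{thm:hard}
Suppose that a polynomial time algorithm computes $u$ from $D_2(u)$ for
every alphabet and every word $u$ that is determined by its $2$-deck. Then
${\rm NP}={\rm RP}$.
\end{theorem}

\proof
By the theorem of Valiant and Vazirani~\cite{VV}, it is enough to find in
polynomial time the satisfying assignment of any Boolean formula that has
exactly one. The usual reduction to $3$-CNF preserves the number of
satisfying assignments. So we start from a formula $\varphi$ in $3$-CNF,
and construct a vector $D$ such that the words with $2$-deck $D$ correspond
bijectively to the satisfying assignments of $\varphi$.

{\bf Step 1: }
We pass to an exact cover problem in the standard way. Let $E$ consist of
the variables, the clauses, and the triples $(x,C,b)$, where $x$ is a
variable of the clause $C$ and $b\in\{0,1\}$. Consider the following
subsets of $E$.
\begin{itemize}
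\item For each variable $x$ and each $b\in\{0,1\}$, the set consisting of
$x$ and all triples $(x,C,b)$.
\item For each clause $C$ and each assignment $\alpha$ to its variables
that satisfies it, the set consisting of $C$ and all triples
$(x,C,1-\alpha(x))$.
\end{itemize}
List these sets as $A_1,\ldots,A_m$. An exact cover of $E$ contains one set
for each variable and one for each clause. It covers the triples exactly
once if and only if the chosen assignments agree. So exact covers
correspond bijectively to satisfying assignments. Each of them consists of
$t$ sets, where $t$ is the number of variables plus the number of clauses.

{\bf Step 2: }
Take the alphabet $E\sqcup\{f,g,h,d_1,\ldots,d_m\}$. Order
$E\cup\{g,h\}$ linearly, with $g$ least and $h$ greatest. Let $z_j$ be the
increasing word on the letters of $A_j\cup\{g,h\}$. For
$J\subseteq\{1,\ldots,m\}$ put
\[ u_J=b_1d_1b_2d_2\cdots b_md_m,\qquad
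 b_j=\begin{cases}z_jf,& j\in J,\\ fz_j,& j\notin J.\end{cases} \]
Replacing $fz_j$ by $z_jf$ raises the count of $cf$ by one and lowers the
count of $fc$ by one, for each letter $c$ of $z_j$. No other entry of the
$2$-deck changes.

Define $D$ from $D_2(u_\emptyset)$ by adding $t_c$ to the entry $cf$ and
subtracting $t_c$ from the entry $fc$, where $t_c=1$ for $c\in E$ and
$t_g=t_h=t$. Then $D_2(u_J)=D$ if and only if the sets $A_j$, $j\in J$,
form an exact cover. The vector $D$ is computed in polynomial time.

{\bf Step 3: }
It remains to show that every word $v$ with $D_2(v)=D$ is one of the words
$u_J$. The entries of length one, and the entries that involve a letter
$d_j$, are the same as for $u_\emptyset$. So each $d_j$ occurs once, these
letters appear in increasing order of $j$, and each of them is preceded by
the same multiset of letters as in $u_\emptyset$. Hence
$v=b'_1d_1\cdots b'_md_m$, where $b'_j$ is a rearrangement of $fz_j$. In
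particular, the number of occurrences of a two letter word that use two
different blocks $b'_j$ is the same as in $u_\emptyset$.

Let $c<c'$ be letters of $E\cup\{g,h\}$. The entry $c'c$ is the same as for
$u_\emptyset$, where no occurrence of $c'c$ lies inside a block. So the
same is true for $v$, and $b'_j$ is obtained by inserting $f$ into $z_j$.
The entries $gf$ and $hf$ show that $f$ follows $g$ in exactly $t$ blocks,
and follows $h$ in exactly $t$ blocks. The second set of blocks is
contained in the first, so the two sets are equal. Therefore $f$ is the
first or the last letter of every block, and $v=u_J$ for some $J$.

If $\varphi$ has exactly one satisfying assignment, then $D$ is the
$2$-deck of exactly one word, and the assignment can be read from that
word.
\proofend

\end{document}
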